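\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A short derivation of the equivalence classes\\ of Niho bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Abdukhalikov's classification of the Niho bent functions associated with the hyperconic and with the translation, Segre and Glynn hyperovals. One differentiation of a binary form replaces the determination of the stabilizers of these hyperovals.
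\end{abstract}

\section{Introduction}

Bent functions, which go back to Rothaus \cite{Rothaus} and Dillon \cite{Dillon}, are the Boolean functions whose Walsh transform has constant absolute value. Those that are linear on every member of a Desarguesian spread are known as Niho bent functions. Carlet and Mesnager \cite{CM} found that they come from hyperovals of $PG(2,q)$, $q=2^m$. Each of the $q+2$ points of a hyperoval gives a bent function, and different points may give inequivalent functions.

Abdukhalikov \cite{Ab} sorted these functions into equivalence classes. His main result is that the hyperconic has two classes, an irregular translation hyperoval has three, and the Segre and Glynn hyperovals have four, with explicit representatives in every case. The exceptions are the hyperconic for $m\le2$, the Segre hyperoval for $m=5$ and one Glynn hyperoval for $m=7$. Davidova et al.\ \cite{Dav} treat the same problem through transformations of o-polynomials.

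The proof in \cite{Ab} has three ingredients. The first is the general correspondence between classes of Niho bent functions and classes of ovals \cite{Ab17,Pen}, which turns the problem into a count of orbits. The second is the list of these orbits, quoted from the work of O'Keefe and Penttila on stabilizers of hyperovals \cite{OK,OP}. The third is a series of calculations in $\mathbb F_{q^2}$ that produce the representatives.

In this paper we remove the second ingredient and shorten the third. We regard an oval as the graph of a homogeneous function. For a monomial hyperoval, three of the points give functions $x^ay^{q-a}$, and the other $q-1$ points are plainly equivalent to one another. It remains to tell four points apart. For the hyperconic and the translation hyperovals, the algebraic degree does this. For the Segre and Glynn hyperovals, the derivative of a suitable root of $x^ay^{q-a}$ recovers the coordinate triangle and the exponent, and the observation $3\nmid q+2$ finishes the count. The two exceptions come from the single congruence $k^2-k+1\equiv0\pmod{q-1}$.

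We do not reprove the first ingredient. One direction of it is quoted as Theorem~\ref{thm:quoted}. It is needed for the lower bounds in the Segre and Glynn cases, as it is in \cite{Ab}, but no longer for the hyperconic or the translation hyperovals. The classification uses no other result on equivalence and no information about stabilizers.

The statements we prove are known. In particular, the orbits in Theorem~\ref{thm:monomial} agree with \cite{OP}, and the six exponents attached to a monomial hyperoval are classical (see \cite{Glynn} and \cite[Lemma 2.3]{EHKX}). The degree formula in Lemma~\ref{lem:degree}, and its use to separate Niho bent functions, are from \cite{BKCH}. Our contribution is the argument of Lemma~\ref{lem:derivative} and Theorem~\ref{thm:monomial}, together with the shorter route to the formulas.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:g} finds the function attached to a point of a hyperoval and proves the two lemmas on monomials. Section~\ref{sec:classes} determines the classes. Results of \cite{Ab} are numbered as in its arXiv version of March 2019.

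\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{Fields and bent functions}

Let $F=\mathbb F_q\subset K=\mathbb F_{q^2}$, with absolute traces $\tr$ and $\Tr$. Put
\[
\bar w=w^q,\qquad S=\{u\in K: u\bar u=1\},\qquad \langle v,w\rangle=v\bar w+\bar vw .
\]
Fix $i\in K$ with $i+\bar i=1$. For odd $m$ we take $i=\omega$, a primitive cube root of unity. We identify $w=x+yi\in K$ with $(x,y)\in F^2$, so that
\[
x=\langle i,w\rangle,\qquad y=\langle 1,w\rangle .
\]

A function $f:K\to\mathbb F_2$ is \emph{bent} if $\sum_w(-1)^{f(w)+\tr\ell(w)}=\pm q$ for every $F$-linear form $\ell$ on $K$. Two Boolean functions $f,f'$ are \emph{equivalent} if $f'+f\circ A$ is affine for some $\mathbb F_2$-affine permutation $A$. Equivalent non-affine functions have the same algebraic degree.

\subsection{Hyperovals}

A \emph{hyperoval} is a set of $q+2$ points of $PG(2,q)$ that meets every line in $0$ or $2$ points. Deleting a point leaves an \emph{oval}, whose \emph{nucleus} is the deleted point. The \emph{stabilizer} of a hyperoval is taken in $P\Gamma L(3,q)$. We write
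\[
X=(0:0:1),\quad Y=(1:0:0),\quad Z=(0:1:0),\quad W=(1:1:1),
\]
and call $X,Y,Z$ the \emph{vertices}. A hyperoval through these four points has the form
\[
\cD(h)=\{(t:h(t):1): t\in F\}\cup\{Y,Z\}
\]
for a permutation $h$ of $F$, called its \emph{o-polynomial}.

\subsection{Niho bent functions}

Call $G:K\to F$ \emph{homogeneous} if $G(\lambda w)=\lambda G(w)$ for all $\lambda\in F$. The Boolean functions that are linear on every line $uF$ are exactly the functions $f=\tr G$ with $G$ homogeneous. If such an $f$ is bent, it is a \emph{Niho bent function}, and the restriction $g=G|_S$ is its \emph{$g$-function}. The \emph{graph}
\[
\cO_G=\{(x:y:G(x,y)) : (x,y)\ne(0,0)\}
\]
avoids $X$ and has exactly one point on each line through $X$. Every set with these two properties is the graph of a unique $G$. We include the short proof of the following fact from \cite{CM,Ab19}.

\begin{proposition}
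\label{prop:bent}
The function $\tr G$ is bent if and only if $\cO_G\cup\{X\}$ is a hyperoval.
\end{proposition}

\begin{proof}
The lines missing $X$ are the lines $z=\ell(x,y)$. Suppose such a line contains $n$ points of $\cO_G$. Then $G+\ell$ vanishes on exactly $n$ of the $q+1$ subspaces $uF$, and maps each of the others bijectively to $F$. Hence $\sum_w(-1)^{\tr(G(w)+\ell(w))}=nq-q$. This equals $\pm q$ exactly when $n\in\{0,2\}$.
\end{proof}

Let $P$ be a point of a hyperoval $\cH$. A collineation taking $P$ to $X$ turns $\cH\setminus\{P\}$ into a graph $\cO_G$. We say that $P$ \emph{gives} $G$, and that $\tr G$ is \emph{associated with} $\cH$.

A collineation fixing $X$ can be written as $(w:z)\mapsto(Aw:z^\tau+\ell(Aw))$, where $\tau$ is an automorphism of $F$ and $A$ is a $\tau$-semilinear bijection. If it takes $\cO_G$ to $\cO_{G'}$, then
\begin{equation}
\label{eq:change}
G'(Aw)=G(w)^\tau+\ell(Aw),
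\end{equation}
so $\tr G$ and $\tr G'$ are equivalent. Thus $P$ determines an equivalence class $[P]$ of bent functions, and points in one orbit of the stabilizer of $\cH$ determine the same class. The converse is the result that we quote.

\begin{theorem}[\cite{Ab17,Pen}]
\label{thm:quoted}
If the Niho bent functions $\tr G$ and $\tr G'$ are equivalent, then some element of $P\Gamma L(3,q)$ takes $\cO_G$ to $\cO_{G'}$. Consequently, points $P,Q\in\cH$ with $[P]=[Q]$ lie in one orbit of the stabilizer of $\cH$.
\end{theorem}

\section{Graphs, $g$-functions and monomials}
\label{sec:g}

\begin{theorem}
\label{thm:opoly}
The point $Y$ of $\cD(h)$ gives the function
\[
G(x,y)=y\,h^{-1}(x/y),\qquad G(x,0)=0 .
\]
\end{theorem}

\begin{proof}
The map $(x:y:z)\mapsto(y:z:x)$ takes $Y$ to $X$, takes $Z$ to $(1:0:0)$, and takes $(h^{-1}(s):s:1)$ to $(s:1:h^{-1}(s))$.
\end{proof}

Adding the linear form $x$ and restricting to $S$ gives \cite[Theorem 3.1]{Ab}.

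For the next formula, choose a line missing the hyperoval as the line $z=0$, and identify $(x:y:1)$ with $x+yi\in K$.

\begin{theorem}
\label{thm:point}
A point $P$ of a hyperoval $\cH\subset K$ gives the function
\[
G(w)=\sum_{Q\in\cH\setminus\{P\}}\ \sum_{l=0}^{q}\Big(\frac{w}{Q+P}\Big)^{l(q-1)+1}.
\]
\end{theorem}

\begin{proof}
Translation by $P$ takes $P$ to $X$. So $P$ gives the homogeneous function that equals $1$ at the $q+1$ points $Q+P$, one on each line $uF$. The sum $\sum_{l=0}^q t^{l(q-1)+1}$ equals $t$ for $t\in F$ and $0$ for $t\in K\setminus F$. The displayed function is therefore homogeneous and has the required values.
\end{proof}

Taking the trace, or restricting to $S$, and reindexing $l$ modulo $q+1$, we obtain
\[
f(w)=\sum_{Q\ne P}\sum_{j=0}^{m-1}\sum_{l=0}^q\Big(\frac{w}{Q+P}\Big)^{l(q-1)+2^j},\qquad
g(u)=\sum_{Q\ne P}\sum_{l=0}^q(Q+P)^{(q-1)l/2-1}u^{l+1},
\]
where $l/2$ is computed modulo $q+1$. These formulas contain Theorems 3.5--3.8 of \cite{Ab}.

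From now on $m\ge3$. Let $\cH=\cD(t^k)$ be a monomial hyperoval. The lines through $Y$ and through $X$ show that $t^k$ and $t^{k-1}$ permute $F^*$, so $k$ and $k-1$ are units modulo $q-1$. Exponents, including fractions, are read modulo $q-1$ and represented in $\{1,\dots,q-1\}$. Put
\[
M_a(x,y)=x^ay^{q-a}.
\]
Interchanging $x$ and $y$ turns $M_a$ into $M_{1-a}$.

\begin{proposition}
\label{prop:four}
The vertices $Z,X,Y$ of $\cD(t^k)$ give $M_k$, $M_{1/(1-k)}$, $M_{1/k}$ respectively, in each case by a permutation of the coordinates. All other points lie in the orbit of $W$, which gives
\[
G_W(x,y)=y\,h_W^{-1}(x/y),\quad\text{where}\quad
h_W(t)=t+(t+1)\Big(\frac t{t+1}\Big)^k,\quad h_W(1)=1 .
\]
\end{proposition}

\begin{proof}
The points other than the vertices are the solutions of $y=x^kz^{1-k}$ with $xyz\neq0$. Solving this equation for each coordinate proves the first claim. The maps $\operatorname{diag}(t,t^k,1)$, $t\in F^*$, preserve $\cH$ and permute these $q-1$ points transitively.

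Finally, $(x:y:z)\mapsto(x:x+y:x+z)$ interchanges $W$ and $Y$ and fixes $Z$. For $t\ne1$ it takes $(t:t^k:1)$ to $(s:h_W(s):1)$ with $s=t/(t+1)$. Now apply Theorem~\ref{thm:opoly}.
\end{proof}

So there are at most four classes. The next two lemmas will separate them. We write $\wt(a)$ for the number of ones in the binary expansion of $a$.

\begin{lemma}
\label{lem:degree}
If $0<a<q$ and $2^v$ is the largest power of $2$ dividing $a$, then $\tr M_a$ has algebraic degree $m+1-v$.
\end{lemma}

\begin{proof}
The $m$ conjugates of $M_a$ have distinct total degrees modulo $q-1$, so they do not cancel. Each has algebraic degree
\[
\wt(a)+\wt(q-a)=\wt(a)+m-\wt(a-1)=m+1-v. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:derivative}
Let $0<a,b<q$, and suppose that neither $a$ nor $q-a$ is a power of $2$. Let $\ell_1,\ell_2,\ell$ be linear forms, with $\ell_1,\ell_2$ independent, such that
\[
\ell_1^{\,b}\,\ell_2^{\,q-b}=x^ay^{q-a}+\ell
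\]
as functions on $F^2$. Then $\ell_1,\ell_2$ are multiples of $x,y$ in some order, and $b\in\{a,q-a\}$.
\end{lemma}

\begin{proof}
Replace $\ell$ by $\ell^q$, which is the same function. The two sides are now forms of degree $q$ that agree at $q+1$ points of the projective line, so they are equal as polynomials.

Let $e$ be the largest power of $2$ dividing both $a$ and $b$, and write $a=e\alpha$, $b=e\beta$, $q=en$. Then $n$ is even, and taking $e$-th roots gives
\[
\ell_1^{\,\beta}\,\ell_2^{\,n-\beta}=x^\alpha y^{n-\alpha}+\ell^{\,n}.
\]
Differentiate with respect to $x$. We have $\partial_x(\ell_1\ell_2)=\delta y$, where $\delta\ne0$ is the determinant of $\ell_1,\ell_2$. After cancelling $y$ we get
\[
\beta\,\delta\,\ell_1^{\,\beta-1}\ell_2^{\,n-\beta-1}=\alpha\,x^{\alpha-1}y^{n-\alpha-1}.
\]
One of $\alpha,\beta$ is odd, so both sides are nonzero. By hypothesis $\alpha>1$ and $n-\alpha>1$, so $x$ and $y$ both occur on the right. Unique factorization gives both assertions.
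\end{proof}

\section{The equivalence classes}
\label{sec:classes}

\subsection{The hyperconic and the translation hyperovals}

Let $1\le r<m$ and $\gcd(r,m)=1$. The hyperoval $\cD(t^{2^r})$ is a hyperconic for $r=1$ or $m-1$, and an irregular translation hyperoval otherwise. The representatives in \cite{Ab} are the functions of Leander and Kholosha \cite{LK},
\[
f_r(w)=\Tr\Big(i\,w^{q+1}+\sum_{j=1}^{2^{r-1}-1}w^{d_j}\Big),\qquad 2^rd_j\equiv(q-1)j+2^r\pmod{q^2-1}.
\]
We first express them in our coordinates (compare \cite[Proposition 4.1]{Ab}).

\begin{proposition}
\label{prop:LK}
Put $n=2^{m-r}$. The $g$-function of $f_r$ is
\[
g_r(u)=\frac{u^{n+1}+\bar u^{n+1}}{u^n+\bar u^n},\qquad g_r(1)=1,
\]
and $f_r+\tr M_n$ is linear.
\end{proposition}

\begin{proof}
Write $u=\zeta^{2^r}$ with $\zeta\in S$. Then $u^n=\zeta^{-1}$ and $u^{d_j}=\zeta^{2^r-2j}$. Hence $f_r(\lambda u)=\tr\big(\lambda\sum_{|l|<2^{r-1}}\zeta^{2l}\big)$ for $\lambda\in F$, and the geometric sum equals $g_r(u)$.

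At $u\neq1$ we have $y=u+\bar u$ and $x=iy+u$. So $M_n(u)=i^ny+u^ny^{1-n}$, while $g_r(u)=u^ny^{1-n}+\bar u$. Thus $M_n(u)+g_r(u)=\langle\bar i^{\,n},u\rangle$, and this also holds at $u=1$.
\end{proof}

\begin{theorem}
\label{thm:translation}
For $m\ge3$ the hyperconic has exactly two classes of Niho bent functions, represented by $f_1$ and $f_{m-1}$. For $1<r<m-1$ with $\gcd(r,m)=1$, the hyperoval $\cD(t^{2^r})$ has exactly three, represented by $f_r$, $f_{m-r}$ and $\tr M_{1/(1-2^r)}$.
\end{theorem}

\begin{proof}
The map $(x:y:z)\mapsto(x+z:y+z:z)$ preserves $\cD(t^{2^r})$ and takes $W$ to $X$. By Propositions~\ref{prop:four} and~\ref{prop:LK}, every class therefore contains $f_r$, $f_{m-r}$ or $\tr M_a$, where $a=1/(1-2^r)$. By Lemma~\ref{lem:degree}, the first two have degrees $r+1$ and $m-r+1$.

Choose $0<s<m$ with $rs\equiv1\pmod m$. Then $-a\equiv\sum_{j=0}^{s-1}2^{rj}$. The binary expansion of this residue contains $2^0$ but not $2^1$. So the representative of $1-a$ is twice an odd number, and $\tr M_a$ has degree $m$.

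If $1<r<m-1$, the three degrees are distinct, because $r\ne m/2$. If $r=1$, then $1-a=2$, so $\tr M_a$ is equivalent to $f_{m-1}$. The two remaining degrees are $2$ and $m$, which are distinct.
\end{proof}

\subsection{Monomial hyperovals for odd $m$}

\begin{theorem}
\label{thm:monomial}
Let $m$ be odd and let $\cH=\cD(t^k)$ be a hyperoval. Assume that
\begin{equation}
\label{eq:hyp}
\text{none of }\ k,\ \ 1-k,\ \ (k-1)/k\ \text{ is a power of $2$ modulo $q-1$.}
\end{equation}
If $k^2-k+1\not\equiv0\pmod{q-1}$, then $\cH$ has exactly four classes of Niho bent functions, represented by the traces of $M_{1/k}$, $M_k$, $M_{1/(1-k)}$ and $G_W$. Otherwise it has exactly two, represented by the traces of $M_{1/k}$ and $G_W$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:quoted} and Proposition~\ref{prop:four}, it suffices to decide which of $X,Y,Z,W$ share an orbit. Let $\Delta=\{X,Y,Z\}$. If a vertex has exponent $a$ in Proposition~\ref{prop:four}, then $a$ and $1-a$ are among the three numbers in \eqref{eq:hyp} and their inverses. So Lemma~\ref{lem:derivative} applies to $a$.

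\emph{Step 1. If an element of the stabilizer takes a vertex with exponent $a$ to a vertex with exponent $b$, then it preserves $\Delta$, and $b\equiv a$ or $b\equiv1-a$.}

Field automorphisms preserve $\cH$ and fix the vertices, so we may assume that the element is a projectivity. After permuting coordinates on both sides, it fixes $X$ and takes the graph of $M_a$ to the graph of $M_b$. Then \eqref{eq:change} is the identity in Lemma~\ref{lem:derivative}, with $A=(\ell_1,\ell_2)$. Hence $b\equiv a$ or $1-a$, and the lines $x=0$ and $y=0$ are permuted. These lines meet the graphs in the other two vertices.

\emph{Step 2. No vertex lies in the orbit of $W$.}

By Step 1, two images of $\Delta$ under the stabilizer are equal or disjoint. If a vertex were in the orbit of $W$, these images would cover $\cH$, and $3$ would divide $q+2$. But $q+2\equiv1\pmod3$ for odd $m$.

\emph{Step 3. Comparison of the vertices.}

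Replacing $1/k$ by $1-1/k$, we may take the three exponents to be $k$, $1/(1-k)$ and $1-1/k$. The map $\rho(a)=1/(1-a)$ permutes them cyclically, so any two vertices have exponents $a$ and $\rho(a)$ for some $a$. If the two share an orbit, Step 1 gives $\rho(a)\equiv1-a$ or $\rho(a)\equiv a$.

In the first case $a(a-2)\equiv0$, so $a\equiv2$, which is excluded. In the second case all three exponents coincide, which means that $k^2-k+1\equiv0$. Conversely, under this congruence the three vertices give the same function.
\end{proof}

\subsection{The Segre and Glynn hyperovals}

Let $m$ be odd and $\sigma=2^{(m+1)/2}$. Put $\gamma=2^j$ if $m=4j-1$, and $\gamma=2^{3j+1}$ if $m=4j+1$. Then $\gamma^2\equiv\sigma$ and $\sigma^2\equiv2\pmod{q-1}$. The Segre hyperoval \cite{Segre} has $k=6$ and $m\ge5$. The Glynn hyperovals \cite{Glynn} have $k=3\sigma+4$ or $k=\sigma+\gamma$, and $m\ge7$.

\begin{theorem}
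\label{thm:SG}
Each Segre or Glynn hyperoval has exactly four classes of Niho bent functions, except that there are exactly two when $k=6$, $m=5$ and when $k=\sigma+\gamma$, $m=7$. The four classes are represented by the $g$-function $G_W|_S$ and by the $g$-functions
\[
(\bar\omega u+\omega\bar u)^a(u+\bar u)^{q-a}
\]
for the three exponents $a$ in the corresponding row of the table. In the two exceptional cases, $G_W|_S$ and the exponent $1/k$ represent the two classes.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
k&1/k&1/(1-k)\\ \hline
6&1/6&-1/5\\
3\sigma+4&3\sigma/2-2&(1-\sigma)/3\\
\sigma+\gamma&\sigma-\gamma+1-\gamma^{-1}&(1-\gamma-2\gamma^{-1})/3
\end{array}
\]
\end{theorem}

\begin{proof}
The inverses in the table are checked by multiplying out, using $\sigma\equiv\gamma^2$ and $\gamma^4\equiv2$. We apply Theorem~\ref{thm:monomial}.

Multiplication by $2$ rotates an $m$-digit binary expansion, and negation complements it. So \eqref{eq:hyp} holds if $\wt(k)\ge2$, $\wt(k-1)\le m-2$, and $k-1$ is not a rotation of $k$. The pairs $(\wt(k),\wt(k-1))$ are:
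\begin{itemize}
\item $(2,2)$ for $k=6$;
\item $(3,4)$ for $k=3\sigma+4$;
\item $(2,j+1)$ or $(2,2j+2)$ for $k=\sigma+\gamma$, according as $m=4j-1$ or $m=4j+1$, where $j\ge2$.
\end{itemize}
Also $5$ is not a rotation of $6$, since its two ones are not cyclically adjacent. Thus \eqref{eq:hyp} holds in every case.

It remains to decide when $k^2-k+1\equiv0$. For $k=6$ the left side is $31$, so the congruence holds exactly when $m=5$.

For $k=3\sigma+4$ it is $31+21\sigma$. Since $(31+21\sigma)(31-21\sigma)\equiv79$ and $q-1\ge127$, the congruence never holds.

For $k=\sigma+\gamma$ the congruence reads $3+2\gamma^3\equiv\gamma$. For $0\le e<m$, the number $3+2^e$ has weight one only if $e=0$. This forces $\gamma\equiv4$, hence $2\equiv\gamma^4\equiv256$ and $m=7$. For $m=7$ we have $k=20$ and $k^2-k+1=3\cdot127$.
\end{proof}

For the Segre hyperoval the fourth representative has a closed form, as in \cite[Theorem 4.7]{Ab}. With the convention $1/0=0$, we have $h_W(t)=1+D_5(1/(t+1))$, where $D_5(t)=t+t^3+t^5$ is the Dickson polynomial. Let $D_{1/5}$ be the inverse of $D_5$ on $F$. Then $h_W^{-1}(s)=1+1/D_{1/5}(s+1)$, so up to a linear term $G_W|_S$ is
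\[
(u+\bar u)\Big/D_{1/5}\Big(\frac{\omega u+\bar\omega\bar u}{u+\bar u}\Big).
\]

Theorems~\ref{thm:translation} and~\ref{thm:SG} together prove Theorems 4.2, 4.3, 4.7 and 4.8 of \cite{Ab}.

\subsection{The non-monomial hyperovals}

For completeness we record the remaining counts of \cite{Ab}. Here we claim no simplification, and we use the same published data, collected with references in \cite[Sections 4.5 and 4.6]{Ab}. The stabilizer of the Lunelli--Sce hyperoval is transitive on its points. That of the O'Keefe--Penttila hyperoval has one orbit of size $1$ and eleven of size $3$. For $m\ge5$, the stabilizers of the Payne, Cherowitzo, Subiaco and Adelaide hyperovals have order at most $10m$. Theorem~\ref{thm:quoted} then gives the following.

\begin{corollary}
The Lunelli--Sce hyperoval has one class of Niho bent functions, and the O'Keefe--Penttila hyperoval has twelve. For $m\ge5$, the Payne, Cherowitzo, Subiaco and Adelaide hyperovals each have at least $(2^m+2)/(10m)$ classes.
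\end{corollary}

Representatives are obtained by applying Theorem~\ref{thm:point} to one point of each orbit.

\section{Conclusion}

The classes of Niho bent functions associated with the known monomial hyperovals can be found without knowing their stabilizers. The diagonal group leaves at most four candidates. Algebraic degree separates them for the hyperconic and the translation hyperovals. For the Segre and Glynn hyperovals, the correspondence with ovals reduces the problem to one derivative and one congruence. The same argument applies to any further monomial hyperoval with $m$ odd that is not a hyperconic or a translation hyperoval.

\end{document}
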